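\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Book and $K_{2,n}$ Ramsey Numbers from Sign Matrices of All Large Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The book $B_n$ is the union of $n$ triangles on a common edge. Rousseau and Sheehan proved that $R(B_{n-1},B_n)\le 4n-1$, and Wesley conjectured that equality always holds. The known constructions reach this bound only for a set of $n$ of density zero. We show that the bound is within one of the truth for every sufficiently large odd $n$.

The same construction settles three related problems for all sufficiently large $n$. It proves the conjecture of Lortz and Mengersen that $R(K_{2,n},K_{2,n})\ge 4n-3$. It also shows that the mixed Ramsey number $R(B_{n-2},K_{2,n})$ and the bipartite Ramsey number of $K_{2,n}$ both equal $4n-3$. Wesley's conjecture itself remains open.
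\end{abstract}

\section{Introduction}

For graphs $G_1$ and $G_2$, the \emph{Ramsey number} $R(G_1,G_2)$ is the least $N$ such that every graph on $N$ vertices contains $G_1$ or has a complement containing $G_2$. When both graphs are dense enough that only codegrees matter, counting arguments give very precise upper bounds. The difficulty then lies in the lower bound, which usually requires a strongly regular graph or a Hadamard matrix of exactly the right order. The survey \cite{Survey} lists many results of this kind.

Our main example is the \emph{book} $B_n=K_2+\overline{K_n}$. A graph avoids $B_n$ exactly when adjacent vertices have fewer than $n$ common neighbors. In 1978, Rousseau and Sheehan \cite{RS} proved that
\begin{equation}\label{EqRS}
R(B_{n-1},B_n)\le 4n-1 .
\end{equation}
Computations of Lidick\'y, McKinley, Pfender and Van Overberghe \cite{LMPV} and of Wesley \cite{Wesley} showed that this is sharp for small $n$. Wesley also found an infinite family attaining it, and he proposed the following.

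\begin{conjecture}\label{ConjWesley}
For every $n$, equality holds in \eqref{EqRS}.
\end{conjecture}

Chung and Wesley \cite{CW} recently added several infinite families and collected the known cases. The first open one is $n=64$. Each family depends on a prime power or a conference graph whose order is tied to $n$, so together they cover a set of density zero. Dai and Lin \cite{DaiLin} obtained constructions of a similar nature for neighboring pairs of books.

The situation for $K_{2,n}$, which is $B_n$ with its spine deleted, is much the same. Exoo, Harborth and Mengersen \cite{EHM} showed that $R(K_{2,n},K_{2,n})\le 4n-2$, with equality if and only if there is a \emph{conference graph} of order $4n-3$, that is, a strongly regular graph with parameters $(4n-3,2n-2,n-2,n-1)$. Lortz and Mengersen \cite{LM} conjectured that the value is never below $4n-3$ and verified this in many special cases. Beineke and Schwenk \cite{BS} studied the \emph{bipartite Ramsey number} $b(K_{2,n})$, the least $N$ such that every two-coloring of $K_{N,N}$ contains a monochromatic $K_{2,n}$. They proved that $b(K_{2,n})\le 4n-3$, with equality when suitable Hadamard matrices exist.

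\subsection{Main results}

We give a construction that needs no design of a prescribed order. For books it leaves a gap of one.

\begin{theorem}\label{ThmBooks}
For every sufficiently large odd $n$, we have $4n-2\le R(B_{n-1},B_n)\le 4n-1$.
\end{theorem}

For the other problems it is sharp.

\begin{theorem}\label{ThmK2n}
For every sufficiently large $n$,
\[
R(K_{2,n},K_{2,n})=\begin{cases}4n-2&\text{if there is a conference graph of order }4n-3,\\ 4n-3&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{theorem}\label{ThmMixed}
For every sufficiently large $n$, we have $R(B_{n-2},K_{2,n})=4n-3$.
\end{theorem}

\begin{theorem}\label{ThmBip}
For every sufficiently large $n$, we have $b(K_{2,n})=4n-3$.
\end{theorem}

The order of a conference graph is a sum of two squares \cite{vLS}, so Theorem \ref{ThmK2n} gives the value $4n-3$ for a set of $n$ of density one. Theorem \ref{ThmMixed} is an exact result for the mixed problem raised in \cite{CW}.

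All four theorems come from symmetric $\pm1$ matrices whose rows sum to zero and have nonpositive inner products. We show that these exist in every large order divisible by $4$. They are assembled from blocks built out of rows of smaller Hadamard matrices, an idea that goes back to Goethals and Seidel \cite{GS} and Kharaghani \cite{Kh}. As in Young's recent construction of partial Hadamard matrices \cite{Young}, a Paley matrix whose order lies in a prescribed residue class takes care of the total order modulo a power of two. The new feature is that the blocks have unequal sizes. We confine the resulting errors to pairs of rows whose inner product is very negative, where they do no harm.

Section \ref{SectionPrelims} collects the tools, Section \ref{SectionProofs} contains the proofs, and Section \ref{SectionDiscussion} describes what the method does not reach.

\section{Sign matrices and graph decompositions}\label{SectionPrelims}

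A \emph{sign matrix} has all entries in $\{\pm1\}$. Let $M$ be a symmetric sign matrix of order $N$ with row sums $r_u$. For $u\ne v$ and $\epsilon=\pm1$, expanding $\frac14\sum_w(1+\epsilon M_{uw})(1+\epsilon M_{vw})$ gives
\begin{equation}\label{EqCount}
\#\{w: M_{uw}=M_{vw}=\epsilon\}=\tfrac14\left(N+\epsilon(r_u+r_v)+(M^2)_{uv}\right).
\end{equation}
The next lemma is a variant of the Seidel matrix criterion in \cite{CW}. The diagonal is used to compensate for unequal degrees.

\begin{lemma}\label{LemmaCriterion}
Let $M$ be a symmetric sign matrix of order $4n-3$. Suppose that $r_u=1+2M_{uu}$ for all $u$ and that $(M^2)_{uv}\le 1$ for all $u\neq v$. Then $R(B_{n-1},B_n)\ge 4n-2$.
\end{lemma}

\begin{proof}
Give each pair $u\ne v$ the color $\epsilon=M_{uv}$. The indices $w=u$ and $w=v$ together contribute $1+\frac\epsilon2(M_{uu}+M_{vv})$ to \eqref{EqCount}. Subtracting this, we find that $u$ and $v$ have
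\[
\tfrac14\left(4n-7+2\epsilon+(M^2)_{uv}\right)\le n-\tfrac32+\tfrac\epsilon2
\]
common neighbors in color $\epsilon$. So color $-1$ contains no $B_{n-1}$ and color $1$ contains no $B_n$.
\end{proof}

A \emph{Hadamard matrix} is a square sign matrix with orthogonal rows, and hence orthogonal columns. It is \emph{normalized} if its first row is all ones. We call $s$ a \emph{Hadamard order} if such a matrix of order $s$ exists. Paley \cite{Paley} showed that $p+1$ is a Hadamard order for every prime $p\equiv3\pmod4$. In particular, $20$ is one.

We quote three further results. The first follows from the first assertion of \cite[Lemma 2]{Young}. That assertion says that, for large $m$, every positive $s\le 4m$ whose $2$-adic valuation is at least $\frac12\lfloor(\log_2m)/64\rfloor$ is a Hadamard order.

\begin{lemma}[Young]\label{LemmaOrders}
For all large $A$ there is a power of two $q$ with $A^{1/200}\le q\le A^{1/100}$ such that every positive multiple of $q/8$ that is at most $A$ is a Hadamard order.
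\end{lemma}

The second is a case of \cite[Corollary 3.1 and (3.2)]{TZ}.

\begin{lemma}[Thorner and Zaman]\label{LemmaPrimes}
Fix $\varepsilon>0$ and let $x$ be large. If $Q\ge x^{\varepsilon}$ is a power of two and $Qx^{7/12+\varepsilon}\le h<x$, then every odd residue class modulo $Q$ contains a prime in $(x-h,x]$.
\end{lemma}

The third is the case $K_{10,10}$ of the decomposition theorem in \cite{BKLO}.

\begin{lemma}[Barber, K\"uhn, Lo and Osthus]\label{LemmaDecomp}
There is an $\varepsilon>0$ with the following property. Let $G$ be a sufficiently large graph with minimum degree at least $(1-\varepsilon)|V(G)|$. If all degrees are divisible by $10$ and the number of edges is divisible by $100$, then $G$ decomposes into copies of $K_{10,10}$.
\end{lemma}

We also need three elementary facts. The first controls the errors caused by unequal block sizes.

\begin{lemma}\label{LemmaWeights}
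Let $u_1,\dots,u_{s-1}$ be the nonconstant rows of a normalized Hadamard matrix of order $s\ge4$. Let $\omega,\omega_1,\dots,\omega_{s-1}$ be real numbers, and put $D=\sum_j(\omega_j-\omega)^2$. Then the $\omega_j$ can be reordered so that, for all $y\ne y'$,
\[
\sum_j\omega_ju_j(y)u_j(y')\le-\omega+\sqrt{6D\log s}.
\]
\end{lemma}

\begin{proof}
Orthogonality of the columns gives $\sum_ju_j(y)u_j(y')=-1$, so we may assume that $D>0$. Reorder uniformly at random. Then $\sum_j(\omega_j-\omega)u_j(y)u_j(y')$ is distributed as $\sum_j\epsilon_j(\omega_j-\omega)$, where the $\epsilon_j$ are independent uniform signs conditioned on $\sum_j\epsilon_j=-1$. The conditioning event has probability at least $1/s$. By Hoeffding's inequality, the sum therefore exceeds $\sqrt{6D\log s}$ with probability at most $s\cdot s^{-3}$. There are fewer than $s^2$ pairs $y,y'$.
\end{proof}

\begin{lemma}\label{LemmaPack}
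Let $S$ and $S'$ be large disjoint sets whose sizes have bounded ratio. The complete bipartite graph between them contains edge-disjoint copies of $K_{20,20}$ that leave only $O(1)$ edges uncovered at each vertex.
\end{lemma}

\begin{proof}
Split each set into blocks of size $20$ and fewer than $20$ spare vertices. Start with the grid of copies formed by one block from each side. For each spare vertex $z$ and each block $T$ on the opposite side, select a copy in the grid that uses $T$, and substitute $z$ for one vertex of its other block.

There are $O(|S|)$ selections, and each block plays the role of $T$ fewer than $20$ times. For a large constant $C$, we can greedily select distinct copies so that each block is the ``other block'' at most $C$ times. Indeed, at each step fewer than half of the candidate blocks have reached this limit, and at most $C+20$ more would repeat a copy. The uncovered edges are those joining two spare vertices and those lost in a substitution. Each vertex meets $O(1)$ of them.
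\end{proof}

\begin{lemma}\label{LemmaDegrees}
Let $G$ be a graph on $w\to\infty$ vertices with maximum degree $o(w)$, and let $1\le g=o(w)$. Suppose each vertex $c$ is given an integer $d_c\in[g/2,g]$, and that $\sum_cd_c$ is even. Then some graph edge-disjoint from $G$ has degrees $d_c$.
\end{lemma}

\begin{proof}
Among graphs edge-disjoint from $G$ with degrees at most $d_c$, let $G_0$ have the most edges. Suppose some degree falls short. By parity there are vertices $c,c'$ that both fall short, where $c=c'$ is allowed if that vertex falls short by at least two.

Only $o(w)$ vertices are equal to $c$ or $c'$, or adjacent to one of them in $G\cup G_0$. By maximality, every other vertex has full degree. Hence $G_0$ has an edge $dd'$ with both ends among these other vertices. Replacing $dd'$ by $cd$ and $c'd'$ contradicts maximality.
\end{proof}

\section{Proofs of Main Results}\label{SectionProofs}

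Everything is deduced from the following proposition, which we prove in Section \ref{SectionConstruction}. If $c$ and $c'$ are sets of indices, then $H_{cc'}$ denotes the corresponding block of $H$.

\begin{proposition}\label{PropMain}
Let $\rho\in\{1,2\}$, and let $L$ be a sufficiently large multiple of $4$. There is a symmetric sign matrix $H$ whose index set consists of $\rho$ \emph{classes} $V_1,\dots,V_\rho$ of size $L$, each partitioned into \emph{cells}, with the following properties.
\begin{enumerate}[(i)]
\item For all cells $c,c'$, the block $H_{cc'}$ has zero row sums.
\item If $u,v$ lie in different cells, then $(H^2)_{uv}=0$. If $u\ne v$ lie in the same cell, then $(H^2)_{uv}\le-4$.
\item The diagonal of $H$ is $1$ on $V_1$ and, if $\rho=2$, it is $-1$ on $V_2$.
\item If $\rho=2$, then each cell $c\subseteq V_1$ has a matrix $Z_c$ such that
\[
Z_cH_{cc'}+H_{cc'}Z_{c'}=0\qquad\text{for all distinct cells }c,c'\subseteq V_1 .
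\]
Here $Z_c$ is either $-I$, or the adjacency matrix of a perfect matching of $c$ on whose edges $H$ equals $-1$.
\end{enumerate}
\end{proposition}

\subsection{Theorem \ref{ThmBooks}}

\begin{proof}[Proof of Theorem \ref{ThmBooks}]
The upper bound is \eqref{EqRS}. Since $n$ is odd, we may apply Proposition \ref{PropMain} with $\rho=2$ and $L=2n-2$. Let $Z$ be the block diagonal matrix that equals $Z_c$ on each cell of $V_1$ and is zero on $V_2$. Let $\phi$ be the vector that equals $1$ on $V_1$ and $-1$ on $V_2$. Put
\[
M=\begin{pmatrix}H+2Z&\phi\\ \phi^T&-1\end{pmatrix}.
\]
By (iii) and (iv), this is a symmetric sign matrix of order $4n-3$.

In a cell where $Z_c$ is a matching, the diagonal entries of $M$ are $1$ and the row sums are $3$. Every other row, including the last, has diagonal entry $-1$ and sum $-1$. Thus the row sums are as required in Lemma \ref{LemmaCriterion}.

For distinct $u,v\in V_1\cup V_2$, the matrix $Z^2$ is diagonal, so
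\[
(M^2)_{uv}=(H^2)_{uv}+2(ZH+HZ)_{uv}+\phi_u\phi_v .
\]
There are three cases.
\begin{itemize}
\item If $u,v$ lie in the same cell, this is at most $-4+4+1=1$.
\item If they lie in different cells of one class, it equals $0+0+1=1$.
\item If they lie in different classes, it equals $0\pm2-1\le1$.
\end{itemize}
Finally, $H\phi=0$ by (i), so the off-diagonal part of the last column of $M^2$ is $2Z\phi-\phi$. Its entries are $1$ or $-3$. Lemma \ref{LemmaCriterion} completes the proof.
\end{proof}

\subsection{Theorems \ref{ThmK2n}, \ref{ThmMixed} and \ref{ThmBip}}

\begin{proof}[Proof of Theorems \ref{ThmK2n}, \ref{ThmMixed} and \ref{ThmBip}]
Apply Proposition \ref{PropMain} with $\rho=1$ and $L=4n-4$. By \eqref{EqCount}, any two rows of $H$ are both $1$ in at most $n-1$ positions and both $-1$ in at most $n-1$ positions. The same holds for columns. Viewing $H$ as a coloring of $K_{L,L}$ gives $b(K_{2,n})\ge4n-3$, and the upper bound of \cite{BS} proves Theorem \ref{ThmBip}.

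Now let $G$ be the graph in which $u\ne v$ are adjacent when $H_{uv}=1$. Neither $G$ nor $\overline G$ contains $K_{2,n}$, so $R(K_{2,n},K_{2,n})\ge4n-3$. Together with the theorem of \cite{EHM} quoted in the introduction, this proves Theorem \ref{ThmK2n}.

If $u$ and $v$ are adjacent in $G$, then by (iii) two of the positions where both rows equal $1$ are $u$ and $v$ themselves. So $u$ and $v$ have at most $n-3$ common neighbors, and $G$ contains no $B_{n-2}$. Hence $R(B_{n-2},K_{2,n})\ge4n-3$. Dai and Lin \cite{DaiLin} proved that $R(B_{n-2},B_n)\le4n-3$ for all $n\ge3$ other than $6$. Since $K_{2,n}\subseteq B_n$, Theorem \ref{ThmMixed} follows.
\end{proof}

\subsection{Proposition \ref{PropMain}}\label{SectionConstruction}

Put $N=\rho L$ and $A=\sqrt{5N/4}$. All asymptotic notation refers to $L\to\infty$, and $f\asymp f'$ means that $f/f'$ lies between two positive absolute constants. We first choose the sizes of the cells. We then decide how the cells are joined, define the blocks of $H$, and estimate $H^2$.

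\paragraph{Step 1: the cells.}
Take $q$ from Lemma \ref{LemmaOrders}. Since $q^2\le A^{0.02}$, Lemma \ref{LemmaPrimes} gives a prime $p\equiv L-1\pmod{q^2}$ with $A^{0.62}<p-A\le2A^{0.62}$. Put $a=p+1$ and $\beta=N/a$. Then $4\mid a$, so $a$ is a Hadamard order, and
\begin{equation}\label{EqGap}
a\equiv L\pmod{q^2},\qquad a-\tfrac54\beta=\frac{a^2-A^2}{a}\asymp A^{0.62}.
\end{equation}
Each class will contain one \emph{special} cell of size $a$. There will also be $a-1-\rho$ \emph{ordinary} cells, shared between the classes as equally as possible.

The ordinary cells come in three types. Let $g_1=g_2$ be a power of two and let $g_3$ be an odd multiple of $q$. Choose them so that $g_\tau\asymp A^{0.33}$ and $g_\tau\not\equiv a\pmod5$ for each $\tau$. Put $\Delta=qg_1$, so that $\Delta=O(A^{0.34})$. Define the cell sizes as follows:
\begin{itemize}
\item $b_1$ is the largest multiple of $\Delta$ not exceeding $\beta-2\Delta$;
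\item $b_2=b_1+\Delta$;
\item $b_3$ is the least odd multiple of $qg_3$ exceeding $\beta+\Delta$.
\end{itemize}
All three sizes are $\beta+O(\Delta)$.

Consider a class with $w$ ordinary cells. We need integers $w_\tau$ with $\sum w_\tau=w$ and $\sum w_\tau b_\tau=L-a$. Since $(L-a)/w=\beta+O(1)$, the real solution with $w_1=w_2$ has $w_\tau\asymp A$ for all $\tau$. Eliminating $w_1$ gives
\[
w_2\,\frac{\Delta}{q^2}+w_3\,\frac{b_3-b_1}{q^2}=\frac{L-a-wb_1}{q^2}.
\]
All three fractions are integers by \eqref{EqGap}. The first is the power of two $g_1/q$, and the second is odd and of size $O(g_1/q)$. So we can move $w_3$ by at most $g_1/q$ to an integer for which $w_2$ is also an integer. This changes each $w_\tau$ by $O(g_1)$, so we still have $w_\tau\asymp A$.

We call the set of cells of one type in one class a \emph{family}. When discussing one ordinary cell or one family, we write $b,g$ for $b_\tau,g_\tau$ and put
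\[
s=\frac bg,\qquad \Gamma=a+\frac g4-\frac{5b}4 .
\]
Then $s\asymp A^{0.67}$, and $s$ is a multiple of $q$. By \eqref{EqGap} we have $\Gamma\asymp A^{0.62}$. Also $4\mid\Gamma$, and $5\nmid\Gamma$ because $4\Gamma\equiv g-a\pmod5$.

\paragraph{Step 2: the lines.}
We decompose the complete graph on the ordinary cells into complete bipartite graphs $K_{x,x}$ of three kinds:
\begin{itemize}
\item \emph{long lines}, which lie inside one family and have $x=\frac54g+1$ or $x=\frac54g+2$;
\item \emph{short lines}, which have $x=10$ and each side inside one family;
\item \emph{single edges}, which have $x=1$.
\end{itemize}
We require that each cell $c$ lie in some number $e_c\le\Gamma$ of long lines, in exactly
\[
m_c=(s-1-e_c)\,g/8
\]
short lines, and in exactly $g-2-\rho$ single edges.

Start with the long lines in a family of $w\asymp A$ cells. Put $x=\frac54g+1$ and write $w=n_1x+n_2(x+1)$ with $n_1,n_2\asymp A^{0.67}$. This is possible because $x^2=o(w)$. Replacing $(n_1,n_2)$ by $(n_1+x+1,n_2-x)$ a few times, we can prescribe $n_1+n_2$ modulo $5$.

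Split the family into $n_1$ groups of size $x$ and $n_2$ groups of size $x+1$. Take a $\Gamma$-regular graph on the first set of groups and a $\Gamma/2$-regular graph on the second. Circulant graphs will do, since both degrees are even and smaller than $n_1$ and $n_2$. Each edge of these graphs gives a long line.

Thus $e_c\in\{\Gamma,\Gamma/2\}$, and the long lines cover $\frac54ge_c+\Gamma=o(A)$ edges at $c$. Since $x\equiv1\pmod5$, the sum of $e_c$ over the family is congruent to $\Gamma(n_1+n_2)$ modulo $5$. As $5\nmid\Gamma$ and $32\mid g$, we can choose $n_1+n_2$ so that
\begin{equation}\label{EqDiv}
\sum_c m_c\equiv0\pmod{20},
\end{equation}
where the sum is over the family. The definition of $\Gamma$ gives
\begin{equation}\label{EqDeg}
\left(\tfrac54ge_c+\Gamma\right)+10m_c+(g-2-\rho)=a-2-\rho,
\end{equation}
and the right side is the number of ordinary cells other than $c$.

Between any two families apply Lemma \ref{LemmaPack}. Split each $K_{20,20}$ into four short lines, and let the uncovered edges be single edges. Suppose that $c$ now lies in $m_c'$ short lines and in $f_c=O(1)$ single edges. Subtracting these edges from \eqref{EqDeg}, we find that a cell in a family of size $w$ satisfies
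\[
\left(\tfrac54ge_c+\Gamma\right)+10(m_c-m_c')+(g-2-\rho-f_c)=w-1 .
\]
Summing over the family shows that $\sum_c(g-2-\rho-f_c)$ is even. By Lemma \ref{LemmaDegrees}, we can choose $g-2-\rho-f_c$ further single edges at each $c$, inside its family and avoiding the long lines.

The graph that remains inside the family has degrees $10(m_c-m_c')=(1-o(1))w$. It has $5\sum_c(m_c-m_c')$ edges. This number is divisible by $100$, by \eqref{EqDiv} and the fact that $40\mid\sum_cm_c'$. Lemma \ref{LemmaDecomp} decomposes the remaining graph into short lines, which gives the required decomposition.

Finally, we declare every pair of distinct cells that includes a special cell to be a single edge. We use the word \emph{line} for all three kinds of subgraph. Every pair of distinct cells is now an edge of exactly one line, and the cells on one side of a line all have the same size.

\paragraph{Step 3: the matrix.}
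An \emph{$r$-port} of a cell $c$ is an $r\times|c|$ matrix $P$ with entries in $\{0,\pm1\}$ that has exactly one nonzero entry in each column, has zero row sums, and satisfies $PP^T=(|c|/r)I$. We give each cell one port for every line through it, and one further $1$-port called its \emph{loop}. Distinct ports $P,P'$ of a cell will satisfy $PP'^T=0$.

The \emph{weight} $\omega(P)$ of a port is the total size of the cells on the opposite side of its line. The weight of the loop of $c$ is $|c|$.

A special cell lies in $a-2$ single edges. Its $a-1$ ports are the nonconstant rows of a normalized Hadamard matrix of order $a$. Their order will be fixed in Step 4.

An ordinary cell is indexed by $[s]\times[g]$. By Lemma \ref{LemmaOrders}, there are normalized Hadamard matrices $U$ of order $s$ and $F$ of order $g/8$. Let $u_1,\dots,u_{s-1}$ be the nonconstant rows of $U$, let $\mathbf 1$ be its first row, and put $W=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)^{\otimes3}$. The ports are as follows.
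\begin{itemize}
\item The loop and the $g-2$ single edges at the cell receive the $g-1$ ports $\mathbf 1\otimes h$, where $h$ is a nonconstant row of $F\otimes W$.
\item Sort the $m_c$ short lines by the size of the cells on the opposite side, and cut the list into \emph{bundles} of $g/8$ lines. In all but at most two of these bundles, the weights are equal. Each long line forms a bundle by itself. There are $s-1$ bundles in total. They will be numbered in Step 4.
\item If bundle $j$ is a long line, that line receives the $g$-port $u_j\otimes I_g$. Otherwise its lines receive the $8$-ports $u_j\otimes f\otimes I_8$, where $f$ runs over all rows of $F$.
\end{itemize}
In each case, distinct ports satisfy $PP'^T=0$.

Consider a line with sides $S,S'$ of size $x$, on which each cell $c$ has the $r$-port $P_c$. We choose a Hadamard matrix $\Lambda$ of order $xr$. For a single edge take $\Lambda=(1)$. For a short or long line take
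\[
\Lambda=\Lambda_0\otimes\Psi,\qquad
\Psi=\begin{pmatrix}1&-1&1&1\\1&-1&-1&-1\\1&1&1&-1\\-1&-1&1&-1\end{pmatrix},
\]
where $\Lambda_0$ is a Hadamard matrix of order $xr/4$. This order is $20$ for a short line. For a long line it is a multiple of $q/8$ of size $O(A^{0.66})$, so Lemma \ref{LemmaOrders} applies.

Divide $\Lambda$ into $r\times r$ blocks $\Lambda_{cc'}$ indexed by $S\times S'$, and define
\[
H_{cc'}=P_c^T\Lambda_{cc'}P_{c'},\qquad H_{c'c}=H_{cc'}^T\qquad(c\in S,\ c'\in S').
\]
If $P$ is the loop of $c$, put $H_{cc}=P^TP$ for $c\subseteq V_1$ and $H_{cc}=-P^TP$ for $c\subseteq V_2$. Then $H$ is a symmetric sign matrix satisfying (i) and (iii).

To obtain (iv), suppose that $\rho=2$. For even $r$, put $X_r=I_{r/2}\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Set $Z_c=X_b$ on the ordinary cells of $V_1$, and $Z_c=-I$ on its special cell. Every $r$-port of an ordinary cell with $r\in\{8,g\}$ satisfies $PX_b=X_rP$. Moreover $X_4\Psi=-\Psi X_4$, so $X_r\Lambda_{cc'}=-\Lambda_{cc'}X_r$. Hence the identity in (iv) holds along short and long lines.

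Of the $1$-ports of an ordinary cell, $g/2-1$ are \emph{even}, meaning $PX_b=P$, and $g/2$ are \emph{odd}, meaning $PX_b=-P$. Orient the single edges between ordinary cells of $V_1$ so that the indegree and outdegree at each cell differ by at most one. There are at most $g-4$ such edges at a cell, so both degrees are at most $g/2-2$. We can therefore assign the $1$-ports of each ordinary cell of $V_1$ as follows:
\begin{itemize}
\item even ports go to the outgoing edges and to the edge to the special cell of $V_1$;
\item odd ports go to the incoming edges and to the loop.
\end{itemize}
The remaining $1$-ports are assigned arbitrarily. Now the two ports on any single edge inside $V_1$ are eigenvectors of the respective matrices $Z_c$ with opposite eigenvalues. So the identity in (iv) holds there too. Since the loop is odd, $H$ equals $-1$ on the matching $X_b$. This proves (iv).

\paragraph{Step 4: the inner products.}
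We have $(H^2)_{cc''}=\sum_{c'}H_{cc'}H_{c'c''}$. A term vanishes unless its two factors use the same port of $c'$.

For $c\ne c''$, the surviving terms come from lines that have $c$ and $c''$ on one side and $c'$ on the other. The cells on the other side have a common size $b'$. So such a line contributes
\[
\frac{b'}{r}\,P_c^T\Bigl(\sum_{c'}\Lambda_{cc'}\Lambda_{c''c'}^T\Bigr)P_{c''}=0,
\]
with $\Lambda^T$ in place of $\Lambda$ if $c,c''\in S'$. Thus $H^2$ vanishes between different cells. The same calculation with $c=c''$, together with the contribution of the loop, gives
\begin{equation}\label{EqGram}
(H^2)_{cc}=\sum_{P}\omega(P)\,P^TP,
\end{equation}
where the sum runs over all ports of $c$. It remains to bound the off-diagonal entries of \eqref{EqGram}. By \eqref{EqGap}, we have $\rho(a-\beta)\le(\frac12+o(1))\beta$.

\emph{Special cells.} Exactly $\rho$ ports have weight $a$, and the others have weight $\beta+O(\Delta)$. Replace the weights $a$ by $\beta$, and order the ports by Lemma \ref{LemmaWeights} with $\omega=\beta$ and $D=O(A\Delta^2)$. After restoring the true weights, every off-diagonal entry is at most
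\[
-\beta+O\bigl(A^{0.84}\sqrt{\log A}\bigr)+\rho(a-\beta)\le-\left(\tfrac12-o(1)\right)\beta .
\]

\emph{Ordinary cells, indices $(y,i)$ and $(y',i')$ with $i\ne i'$.} Long lines contribute nothing. A bundle of short lines with equal weights also contributes nothing, because
\[
\sum_f(f\otimes I_8)^T(f\otimes I_8)=\tfrac g8I_g .
\]
Each of the at most two other bundles has weights $10\beta+O(\Delta)$, and so contributes $O(g\Delta)$.

Among the $1$-ports, $\rho$ have weight $a$ and the others have weight $\beta+O(\Delta)$. Also $\sum_hh(i)h(i')=-1$, where $h$ runs over the nonconstant rows of $F\otimes W$. Since $g\Delta=O(A^{0.67})$, the entry is at most
\[
-\beta+\rho(a-\beta)+O(g\Delta)\le-\left(\tfrac12-o(1)\right)\beta .
\]

\emph{Ordinary cells, indices $(y,i)$ and $(y',i)$ with $y\ne y'$.} The $1$-ports contribute their total weight, which is $(1+o(1))g\beta$. Bundle $j$ contributes $\omega_ju_j(y)u_j(y')$, where $\omega_j$ is the total weight of the bundle.

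For a bundle of short lines we have $\omega_j=\frac54g\beta+O(g\Delta)$. For each of the at most $\Gamma$ long lines we have $\omega_j=\frac54g\beta+O(A)$. Number the bundles by Lemma \ref{LemmaWeights} with $\omega=\frac54g\beta$ and
\[
D=O(sg^2\Delta^2+\Gamma A^2)=O(A^{2.62}).
\]
Since $g\beta\asymp A^{1.33}$, the entry is at most
\[
(1+o(1))g\beta-\tfrac54g\beta+O\bigl(A^{1.31}\sqrt{\log A}\bigr)=-\left(\tfrac14-o(1)\right)g\beta .
\]

In all three cases the entry is less than $-4$ for large $L$. This proves (ii) and completes the proof of Proposition \ref{PropMain}. \qed

\section{Discussion}\label{SectionDiscussion}

We have not proved Conjecture \ref{ConjWesley} for any new value of $n$, and the last unit appears to need a different idea. The criterion in \cite{CW} asks for a matrix of order $4n-2$ with zero diagonal and nonpositive inner products. Our matrices have an odd diagonal. Setting it to zero would change the inner products between different cells by $\pm2$ on at least about half of all pairs, and those inner products have no room to spare.

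Theorem \ref{ThmBooks} also leaves out even $n$. There the argument would need two classes of sizes $2n$ and $2n-4$. In our construction both class sizes are congruent to the size of a special cell modulo a large power of two. We do not know how to combine special cells of different sizes.

Finally, we have not computed the thresholds in our theorems, and they lie far beyond the tables in \cite{CW,Survey}. A simpler construction of the matrices in Proposition \ref{PropMain}, valid for small orders as well, would settle the conjecture of Lortz and Mengersen completely.

\end{document}
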